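\documentclass[12pt]{article}
\usepackage{latexsym}
\usepackage{amsmath,amsfonts}
\title{The ``pits effect'' from the inequalities\\ of Cauchy and Harnack}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
A short proof is given of the theorem of Eremenko and Ostrovskii that
$$f(z)=\sum_{n=0}^\infty e^{2\pi i\alpha n^2}z^n/n!$$
has completely regular growth and constant indicator for every
irrational $\alpha$. It consists of one application of Cauchy's
inequality and one of Harnack's, and needs neither limit sets of
subharmonic functions nor exponential sums. The method also covers
their extension to functions of any finite positive order.

MSC Primary: 30D15, 30D20, 30B10.
\end{abstract}

In \cite[Theorem 3]{EO} Eremenko and Ostrovskii proved that for every
irrational $\alpha$ the entire function
\begin{equation}\label{f}
f(z)=\sum_{n=0}^\infty e^{2\pi i\alpha n^2}z^n/n!
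\end{equation}
has completely regular growth, with indicator $1$. Thus $\log|f(z)|$ is
asymptotic to $|z|$ outside small ``pits'', and the zeros are
equidistributed in direction. Quadratic irrationals had been treated by
Nassif \cite{N} and Littlewood \cite{Lit}. As explained in \cite{EO},
Valiron \cite{V} had obtained the constancy of the indicator for all
irrational $\alpha$, and the regularity of growth under a Diophantine
condition.

The proof in \cite{EO} rests on Azarin's theory of limit sets.
By the compactness theorem for subharmonic functions, one extracts
limits of $t^{-1}\log|f(tz)|$ and $t^{-1}\log|f'(tz)|$ in the space of
distributions. One then carries Cauchy's inequality over to these
limits, and shows that they are rotation invariant. Borichev, Nishry
and Sodin \cite{BNS}, and Benatar, Borichev and Sodin \cite{BBS1},
reached much wider classes of coefficients by combining limit sets
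with lower bounds for exponential sums. Quantitative results of this
kind are in \cite{BBS2}.

In this note we work directly with $f$ on two concentric circles.
The first $N$ derivatives of $f$ show that every point of the inner
circle is close to a point where $|f|$ is at least its maximum on that
circle. A single harmonic function then turns this into a lower bound
for the mean of $\log|f|$ on the outer circle. This proves the theorem,
which is our Theorem~1, with an explicit error term.

Two supplements cover the other results announced in the abstract of
\cite{EO}. Theorem~2 is the extension to arbitrary order, obtained by
the same method. Theorem~3 is an independent statement about general
unimodular coefficients, for which we only shorten the known argument.

We write $M(r)=\max_{|z|=r}|f(z)|$. The indicator of an entire function
$f$ of order $\rho$ and normal type is
$$h_f(\theta)=\limsup_{r\to\infty}r^{-\rho}\log|f(re^{i\theta})|.$$
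It is a continuous function \cite[Ch.~I, \S16]{L}. As in \cite{EO},
we say that $f$ has {\em completely regular growth} if
$t^{-\rho}\log|f(tz)|$ converges in the sense of distributions as
$t\to\infty$. This is equivalent to the original definition of Levin
and Pfluger \cite{A}.

Besides Cauchy's inequality, we use two textbook facts
\cite[Theorems 2.4.1 and 1.3.1]{R}.
\vspace{.1in}

\noindent
{\bf Poisson--Jensen inequality.} {\em If $f\not\equiv0$ is entire, then
$\log|f|$ is integrable on the circle $|z|=R$, and inside this circle
it does not exceed the Poisson integral of its boundary values.}
\vspace{.1in}

\noindent
{\bf Harnack's inequality.} {\em If $H\geq0$ is harmonic in the open disc
with center $z$ and radius $2d$, then $H(z)\leq3H(w)$ whenever
$|w-z|\leq d$.}
\vspace{.1in}

\noindent
{\bf Theorem 1.} {\em Let $f$ be given by $(\ref{f})$, with any irrational
$\alpha$. Then
\begin{equation}\label{D}
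D(R):=\frac{1}{2\pi}\int_{-\pi}^{\pi}
\bigl|R-\log|f(Re^{i\theta})|\bigr|\,d\theta=o(R),\quad R\to\infty.
\end{equation}
In particular, the growth of $f$ is completely regular, and
$h_f\equiv1$.}
\vspace{.1in}

The idea of combining the functional equation of $f$ with Cauchy's
inequality and the density of an irrational rotation comes from
\cite{EO}. That a lower bound for $|f|$ on a sufficiently dense set is
enough was observed in \cite[Lemma 3.2.1]{BNS}. In \cite[\S3]{BBS2} a
finer form of this principle is proved by Harnack's inequality in many
small discs, together with estimates of Green potentials and a covering
lemma. For the following form, one disc suffices.
\vspace{.1in}

\noindent
{\bf Lemma.} {\em Let $f$ be entire, let $A,B$ be real, and let $R=r+2d$
with $r,d>0$. Suppose that $\log M(R)\leq A$, and that every point $z$
with $|z|=r$ lies within distance $d$ of a point $w$ with
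$\log|f(w)|\geq B$. Then}
\begin{equation}\label{lem}
\frac{1}{2\pi}\int_{-\pi}^{\pi}
\left(A-\log|f(Re^{i\theta})|\right)d\theta\leq3(A-B).
\end{equation}

{\em Proof.} Let $H$ be the Poisson integral of $A-\log|f|$ in the disc
$|z|<R$. Then $0\leq H\leq A-\log|f|$, and the left side of (\ref{lem})
is $H(0)$. For $|z|=r$, Harnack's inequality gives
$H(z)\leq3H(w)\leq3(A-B)$. Averaging over this circle, we get
$H(0)\leq3(A-B)$.
\hfill$\Box$
\vspace{.1in}

{\em Proof of Theorem 1.} Put $\lambda=e^{4\pi i\alpha}$. The series
(\ref{f}) satisfies $f'(z)=e^{2\pi i\alpha}f(\lambda z)$, so
\begin{equation}\label{der}
|f^{(n)}(z)|=|f(\lambda^nz)|,\quad n\geq0.
\end{equation}
Also $r^n/n!\leq M(r)\leq e^r$ for all $n$. Taking $n=[r]$, we get
$\log M(r)=r+O(\log r)$ by Stirling's formula.

Fix $\epsilon>0$. As $\alpha$ is irrational, there is $N$ such that
every point of the unit circle is within $\epsilon$ of one of
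$\lambda,\lambda^2,\ldots,\lambda^N$. Let $r\geq N/\epsilon$, and choose
$z_0$ with $|z_0|=r$ and $|f(z_0)|=M(r)$. Given $z$ with $|z|=r$, take
$n\in\{1,\ldots,N\}$ such that $a=\lambda^{-n}z_0$ satisfies
$|a-z|\leq\epsilon r$. By (\ref{der}) and Cauchy's inequality,
$$M(r)=|f^{(n)}(a)|
\leq\frac{n!}{(\epsilon r)^n}\max_{|w-a|=\epsilon r}|f(w)|
\leq\max_{|w-z|\leq2\epsilon r}|f(w)|,$$
because $n!\leq N^n\leq(\epsilon r)^n$. So the Lemma applies with
$d=2\epsilon r$, $A=R=(1+4\epsilon)r$ and $B=\log M(r)$. The integrand
in (\ref{lem}) is non-negative, hence for all $R\geq(1+4\epsilon)N/\epsilon$
\begin{equation}\label{rate}
D(R)\leq3\left(R-\log M(r)\right)\leq12\epsilon R+O(\log R).
\end{equation}
As $\epsilon$ is arbitrary, (\ref{D}) is proved.

It remains to read off the last two assertions. For every $T>0$,
integration in polar coordinates and (\ref{D}) give
$$\int_{|z|\leq T}\bigl||z|-t^{-1}\log|f(tz)|\bigr|\,dx\,dy
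=\frac{2\pi}{t^3}\int_0^{tT}D(R)R\,dR\to0,\quad t\to\infty.$$
So $t^{-1}\log|f(tz)|\to|z|$ in $L^1_{\rm loc}$, and hence in the sense
of distributions. Finally, $h_f\leq1$ because $M(r)\leq e^r$. By
(\ref{D}), $R^{-1}\log|f(Re^{i\theta})|\to1$ for almost all $\theta$
along some sequence $R\to\infty$. Thus $h_f=1$ almost everywhere, and by
continuity everywhere.
\hfill$\Box$
\vspace{.1in}

The constant in the $O$-term of (\ref{rate}) is absolute, so $\alpha$
enters the estimate only through the dependence of $N$ on $\epsilon$.
As usual, taking Laplacians in $t^{-1}\log|f(tz)|\to|z|$ shows that a
sector of radius $r$ and fixed opening $\gamma$, with vertex at $0$,
contains $\gamma r/(2\pi)+o(r)$ zeros of $f$.

We turn to functions of arbitrary order. The next statement is
\cite[Theorem~5]{EO}.
\vspace{.1in}

\noindent
{\bf Theorem 2.} {\em Let $c_n=\psi(0)\psi(1)\cdots\psi(n)$, where $\psi$
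is entire, of minimal exponential type. Suppose that for some $\rho>0$
and some real $c$,
\begin{equation}\label{c}
\log|c_n|=-\rho^{-1}n\log n+cn+o(n),\quad n\to\infty.
\end{equation}
Then, for irrational $\alpha$, the function
$$f(z)=\sum_{n=0}^\infty c_ne^{2\pi i\alpha n^2}z^n$$
is of order $\rho$ and type $\sigma=e^{c\rho-1}/\rho$, its growth is
completely regular, and $h_f\equiv\sigma$.}
\vspace{.1in}

The functional equation below is the one used in \cite{EO}, where it is
estimated by means of Hadamard's multiplication theorem and a theorem on
analytic continuation of power series. In the variable $\log z$,
Cauchy's inequality does the work of both.
\vspace{.1in}

{\em Proof of Theorem 2.} Condition (\ref{c}) gives
\begin{equation}\label{M}
\log M(r)=(\sigma+o(1))r^\rho.
\end{equation}
Here the upper bound is the standard formula for the type in terms of
the coefficients \cite[Ch.~I, \S2]{L}, and the lower bound is
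$M(r)\geq|c_n|r^n$ with $n=[\sigma\rho r^\rho]$.

Write $\psi(x+1)=\sum_kb_kx^k/k!$. Minimal type means that
$|b_k|^{1/k}\to0$. Put $F(s)=f(e^s)$. Since $c_{n+1}=\psi(n+1)c_n$,
\begin{align*}
F(s)&=c_0+e^{s+2\pi i\alpha}\sum_{n=0}^\infty
\psi(n+1)\,c_ne^{2\pi i\alpha n^2}e^{n(s+4\pi i\alpha)}\\
&=c_0+e^{s+2\pi i\alpha}\sum_{k=0}^\infty
\frac{b_k}{k!}F^{(k)}(s+4\pi i\alpha).
\end{align*}
The double series converges absolutely, because the $b_k$ are bounded
and $f$ is entire.

Fix $\epsilon\in(0,1)$, take $\lambda$ and $N$ as in the previous proof,
and define $\eta$ by $e^{N\eta}=1+\epsilon$. Then
$K=\sum_k|b_k|\eta^{-k}$ is finite. Cauchy's inequality on a circle of
radius $\eta$ gives, for $z=e^s$,
\begin{equation}\label{step}
|f(z)|\leq|c_0|+K|z|\max_{|\tau|=\eta}|f(\lambda ze^\tau)|.
\end{equation}
Choose $z_0$ with $|z_0|=r$ and $|f(z_0)|=M(r)$. For $n=1,\ldots,N$, let
$z_n=\lambda z_{n-1}e^{\tau_n}$ be a point where the maximum in
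(\ref{step}) with $z=z_{n-1}$ is attained. Then
$$|z_n-\lambda^nz_0|\leq(e^{n\eta}-1)r\leq\epsilon r.$$
So $|z_n|\leq2r$, and every point of the circle $|z|=r$ is within
$2\epsilon r$ of some $z_n$. With $L=1+|c_0|+2Kr$, inequality
(\ref{step}) yields
$$\max\{1,|f(z_{n-1})|\}\leq L\max\{1,|f(z_n)|\}.$$
For large $r$ we have $L^{-N}M(r)>1$ by (\ref{M}), and therefore
$|f(z_n)|\geq L^{-N}M(r)$ for all $n\leq N$.

Apply the Lemma with $d=2\epsilon r$, $R=(1+4\epsilon)r$, $A=\log M(R)$
and $B=\log M(r)-N\log L$. In view of (\ref{M}), it gives
$$\frac{1}{2\pi}\int_{-\pi}^{\pi}
\bigl|\sigma R^\rho-\log|f(Re^{i\theta})|\bigr|\,d\theta
\leq3\sigma\left(1-(1+4\epsilon)^{-\rho}\right)R^\rho+o(R^\rho).$$
Thus the left side is $o(R^\rho)$. The last paragraph of the proof of
Theorem~1, with $\sigma R^\rho$ in place of $R$, now shows that
$t^{-\rho}\log|f(tz)|\to\sigma|z|^\rho$ in $L^1_{\rm loc}$ and that
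$h_f\equiv\sigma$.
\hfill$\Box$
\vspace{.1in}

We finish with \cite[Theorem~1]{EO}.
\vspace{.1in}

\noindent
{\bf Theorem 3.} {\em Let $f(z)=\sum_{n\geq0}a_nz^n/n!$ with $|a_n|=1$.
If $h_f$ takes a negative value, then $f(z)=a_0e^{az}$ with $|a|=1$.}
\vspace{.1in}

The plan of the proof is that of \cite{EO}. It goes back to Carlson;
see the account in \cite{HS}. The last step is essentially the one
attributed in \cite{EO} to Katsnelson. Our only change is to write the
interpolating function explicitly and to apply Runge's theorem, instead
of quoting the theorems of P\'olya and Carlson on indicator diagrams.
\vspace{.1in}

{\em Proof of Theorem 3.} After a rotation, $f(-x)=O(e^{-2\delta x})$ as
$x\to+\infty$, for some $\delta\in(0,1/2)$. The series
$\Phi(w)=\sum a_nw^{-n-1}$ converges for $|w|>1$. For $\Re w<-1$,
termwise integration shows that it equals
$-\int_0^\infty f(-x)e^{wx}dx$, and this integral continues $\Phi$ to
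$\Re w<2\delta$. Let $\Gamma$ be the positively oriented boundary of
$\{|w|<2,\ \Re w>\delta\}$, and let $d\mu=\Phi(w)\,dw/(2\pi i)$ on
$\Gamma$. With the principal branch of the power,
$$g(s)=\int_\Gamma w^s\,d\mu(w)$$
is an entire function of exponential type. Deforming $\Gamma$ to the
circle $|w|=2$, we see that $g(n)=a_n$ for $n\geq0$. Since $|a_n|^2=1$,
the identity
$$\int_\Gamma\int_\Gamma\phi(w\overline v)\,d\mu(w)\,d\overline\mu(v)
=\phi(1)$$
holds for $\phi(\zeta)=\zeta^n$, and so for all polynomials. The points
$w\overline v$ and $1$ form a compact subset of the plane slit along
$(-\infty,0]$. By Runge's theorem, every function analytic in this simply
connected region is a locally uniform limit of polynomials. Hence the
identity holds for $\phi(\zeta)=\zeta^s$, that is,
$g(s)\overline{g(\overline s)}=1$ for all complex $s$. So $g$ has no
zeros. Being of exponential type, it equals $a_0e^{bs}$ for some $b$,
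and $a_n=a_0a^n$ with $a=e^b$.
\hfill$\Box$

\end{document}
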